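\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\d{\,\mathrm{d}}
\def\tK{\widetilde{K}}
\def\hphi{\widehat{\phi}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

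\title[Non-vanishing theorems for $S_3$-sextic fields]
{Non-vanishing theorems for Dedekind zeta functions of $S_3$-sextic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
Let $\tK$ be a Galois extension of $\Q$ with group $S_3$.
Assuming the Riemann hypothesis for quadratic and cubic fields, we prove that $\zeta_{\tK}(\frac12)\neq0$ for a positive proportion of these fields.
Equivalently, all Artin $L$-functions of $\tK$ are simultaneously non-zero at the center.
The main step is a density theorem for the low-lying zeros of the $L$-functions of quadratic resolvents of cubic fields, which we obtain from the zeta function of the space of binary cubic forms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the non-vanishing of Dedekind zeta functions of non-abelian Galois fields at $s=\frac12$.
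We begin with the problem and what is known about it.

Armitage \cite{Arm} and Fr\"ohlich \cite{Fr} found Galois fields whose zeta functions vanish at $s=\frac12$.
In their examples, an Artin $L$-function dividing the zeta function has root number $-1$.
A conjecture of Serre predicts that central zeros arise only in this way (see the introduction of \cite{SST2}).
For quadratic fields, Soundararajan \cite{Sou} proved non-vanishing for a positive proportion.
This had been shown under the generalized Riemann hypothesis by \"Ozl\"uk and Snyder \cite{OS}.

The first non-abelian group is $S_3$.
Let $K$ be a non-Galois cubic field, $\tK$ its Galois closure and $d_K$ the discriminant of the quadratic subfield of $\tK$.
We have
    \begin{equation}\label{eq:factor}
    \zeta_{\tK}(s)=\zeta(s)\,L(s,\chi_{d_K})\,L(s,\rho_K)^2,
    \end{equation}
where $\chi_d=\leg{d}{\cdot}$ and $L(s,\rho_K)=\zeta_K(s)/\zeta(s)$.
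All root numbers are $+1$, so one expects $\zeta_{\tK}(\frac12)\neq0$ for every $K$.

Let $\cF^\pm(X)$ be the set of isomorphism classes of non-Galois cubic fields whose discriminant $D_K$ satisfies $0<\pm D_K\leq X$.
By GRH we mean the Riemann hypothesis for the Dedekind zeta functions of all quadratic and cubic fields.
Shankar, S\"odergren and Templier \cite{SST2} proved that $L(\frac12,\rho_K)\neq0$ for infinitely many $K$.
In a recent preprint, Ahlquist obtained a positive proportion.

\begin{thm}[{\cite[Theorem 1.13]{Ahl}}]\label{thm:Ahl}
Assume GRH. For each sign,
    \[
    \liminf_{X\to\infty}
    \frac{\#\{K\in\cF^\pm(X) \mid L(\frac12,\rho_K)\neq0\}}{\#\cF^\pm(X)}\geq\frac34 .
    \]
\end{thm}

It remains to treat the factor $L(s,\chi_{d_K})$ in \eqref{eq:factor}.
The theorems on quadratic fields quoted above do not suffice for this, because each $d$ now occurs with a multiplicity.
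About $73\%$ of cubic fields satisfy $D_K=d_K$, and the number of cubic fields with fundamental discriminant $d$ is $\frac12(h_3(d)-1)$, where $h_3(d)$ is the order of the $3$-torsion subgroup of the class group of $\Q(\sqrt d)$.
Those theorems allow $L(\frac12,\chi_d)$ to vanish on a set of $d$ of positive density, and this set could a priori contain every $d$ with $h_3(d)>1$.

\subsection{Main results}

Set
    \[
    \kappa^-=\frac{\zeta(3)}{2\pi^2}=0.0608\ldots, \qquad
    \kappa^+=\frac{\zeta(3)}{24\pi^2}=0.0050\ldots .
    \]

\begin{thm}[Corollary \ref{cor:sextic}]\label{thm:intro1}
Assume GRH. For each sign,
    \[
    \liminf_{X\to\infty}
    \frac{\#\{K\in\cF^\pm(X) \mid \zeta_{\tK}(\frac12)\neq0\}}{\#\cF^\pm(X)}\geq\kappa^\pm .
    \]
Moreover, when the Galois fields with group $S_3$ are ordered by their own absolute discriminants, a positive proportion of them have Dedekind zeta function non-zero at $s=\frac12$.
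\end{thm}

For these fields, Serre's conjecture holds for all representations of the Galois group at once.
As far as we know, no positive proportion was known for $S_3$-sextic fields, even under GRH.
We do not know how to remove this hypothesis.

Theorem \ref{thm:intro1} follows from Theorem \ref{thm:Ahl} and the next result, whose proof does not use the results of \cite{Ahl}.
What matters is that the lower bound is strictly larger than $\frac14$.

\begin{thm}[Theorem \ref{thm:resolvent}]\label{thm:intro2}
Assume GRH. For each sign,
    \[
    \liminf_{X\to\infty}
    \frac{\#\{K\in\cF^\pm(X) \mid L(\frac12,\chi_{d_K})\neq0\}}{\#\cF^\pm(X)}
    \geq\frac14+\kappa^\pm .
    \]
\end{thm}

\subsection{Methods and related works}

We study the one-level density of the zeros of $L(s,\chi_{d_K})$ for $K\in\cF^\pm(X)$.
By a standard argument (see \cite{ILS} and \cite{OS}), if the density is symplectic for test functions with Fourier support in $(-\sigma,\sigma)$, then the proportion of non-vanishing is at least $\frac54-\frac1{2\sigma}$.
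This is positive only for $\sigma>\frac25$.

One-level densities over cubic fields were studied by Yang \cite{Yang}, Cho and Kim \cite{CK}, and Shankar, S\"odergren and Templier \cite{SST1}.
Their method is to count fields with a given splitting type at one prime at a time.
For $\rho_K$, it reaches $\sigma=\frac27$ with the error terms of Bhargava, Taniguchi and Thorne \cite{BTT}, and a refinement in \cite{SST2} reaches $\sigma=\frac25$.
Under GRH, Ahlquist reaches $\sigma=1$.
His argument uses the fact that the Fourier transform of the character of $\rho_K$ modulo $p$ is concentrated on forms with a triple root.
The sign character has no such property.

Our proof has two steps.
\begin{itemize}
\item[(1)] We obtain $\sigma=\frac12$ for $L(s,\chi_{d_K})$.
Shintani's zeta function twisted by the Legendre symbol of the discriminant is entire, and this symbol reproduces itself under the Fourier transform.
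After the functional equation, the sum over primes is therefore again a quadratic character sum, and GRH applies to it.
This gives the proportion $\frac14$, which is just too small for Theorem \ref{thm:intro1}.

\item[(2)] Ring class fields of conductor $2$ or $6$ provide a subfamily of positive density in which $d_K$ runs exactly once through the fundamental discriminants in an arithmetic progression.
This subfamily admits $\sigma=1$, and its complement still admits $\sigma=\frac12$.
Treating the two parts separately gains $\kappa^\pm$.
\end{itemize}

Applying GRH to the dual side of a Poisson summation formula goes back, for quadratic characters, to \cite{OS}.
For cubic fields this is done in \cite{Ahl}, where GRH is also used to truncate the sieve for maximal orders, as we do here.
The finite Fourier transform that we need can be read off from Mori's table \cite{Mori}; we include a direct proof.
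The construction of cubic fields from ring class groups is due to Hasse \cite{Has}.

\subsection{Organization of the paper}

Section \ref{sec:nonv} fixes the notation, states the density theorem (Theorem \ref{thm:main}) and derives the non-vanishing theorems from it.
Section \ref{sec:pv} treats the twisted Shintani zeta function: we compute its residues and its local Fourier transform, and obtain a summation formula.
Section \ref{sec:proof} carries out the sieve and completes the proof of the density theorem.


\section{Non-vanishing theorems}\label{sec:nonv}

\subsection{Preliminaries}

We assume GRH from now on.
The letter $\varepsilon$ denotes a small positive number.
Implied constants may depend on $\varepsilon$ and on the test function $\phi$ introduced below.

\subsubsection{Cubic fields and cubic rings}

By the theorem of Davenport and Heilbronn \cite{DH}, with the error term from \cite[Theorem 1.1]{BTT},
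    \begin{equation}\label{eq:DH}
    \#\cF^+(X)=\frac{X}{12\zeta(3)}+O(X^{\frac56}), \qquad
    \#\cF^-(X)=\frac{X}{4\zeta(3)}+O(X^{\frac56}).
    \end{equation}
We have $D_K=d_Kf_K^2$ with a cube-free positive integer $f_K$ (see \cite{Has}).
Uniformly in the prime $p$, the number of $K\in\cF^\pm(X)$ with $p^2\mid D_K$ is $O(Xp^{-2})$ (see \cite{DH} and \cite[\S 3]{BBP}).
Hence $\sum_K\log f_K\ll X$.
Partial summation in \eqref{eq:DH} gives $\sum_K\log(X/|D_K|)\ll X$, and so
    \begin{equation}\label{eq:cond}
    \sum_{K\in\cF^\pm(X)}\log\frac{X}{|d_K|}\ll X.
    \end{equation}

By a cubic ring we mean an order $R$ in an \'etale cubic $\Q$-algebra $E$.
Its index is $[\cO_E:R]$, where $\cO_E$ is the maximal order.
Cubic rings are always counted up to isomorphism.

\begin{lem}\label{lem:count}
Let $Y,Q\geq1$.
\begin{itemize}
\item[(1)] There are $O(YQ^{-1+\varepsilon})$ cubic rings $R$ with $|\Disc R|\leq Y$ and index at least $Q$.
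\item[(2)] There are $O(Y^{\frac12+\varepsilon})$ cubic rings $R$ with $|\Disc R|\leq Y$ such that $\Disc R$ or $-3\Disc R$ is a square.
\end{itemize}
\end{lem}

\begin{proof}
Datskovsky and Wright \cite[Theorem 6.1]{DW} proved
    \[
    \sum_{R\subset\cO_E}[\cO_E:R]^{-s}=\frac{\zeta_E(s)}{\zeta_E(2s)}\,\zeta(2s)\,\zeta(3s-1).
    \]
Thus $E$ has at most $b_k$ orders of index $k$, where $\sum_k b_kk^{-s}=\zeta(s)^3\zeta(2s)\zeta(3s-1)$.
This series converges for $s>1$.
An order of index $k$ has discriminant $k^2\Disc\cO_E$, and there are $O(Y)$ algebras $E$ with $|\Disc\cO_E|\leq Y$.
The number in (1) is therefore $\ll\sum_{k\geq Q}b_kYk^{-2}\ll YQ^{-1+\varepsilon}$.

The algebras occurring in (2) are $\Q^3$, $\Q\times\Q(\sqrt{-3})$, the cyclic cubic fields and the pure cubic fields.
There are $O(Y^{\frac12+\varepsilon})$ of them with $|\Disc\cO_E|\leq Y$.
For cyclic fields see \cite{Cohn}.
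For pure fields, note that $(ab)^2$ divides the discriminant of $\Q(\sqrt[3]{ab^2})$ when $ab$ is square-free.
The number in (2) is therefore $\ll\sum_kb_k(Yk^{-2})^{\frac12+\varepsilon}\ll Y^{\frac12+\varepsilon}$.
\end{proof}

\subsubsection{Low-lying zeros}

A \textit{test function of level $\sigma$} is an even Schwartz function $\phi$ on $\R$ whose Fourier transform $\hphi(y)=\int_\R\phi(x)e^{-2\pi ixy}\d x$ has compact support in $(-\sigma,\sigma)$.
Let $X$ be large.
For a fundamental discriminant $d\neq1$ and a non-zero integer $n$, we set
    \[
    Z(d,\phi)=\sum_{\gamma}\phi\left(\frac{\gamma\log X}{2\pi}\right), \qquad
    P(n)=\sum_{p\geq5}\leg np\frac{\log p}{\sqrt p}\,\hphi\left(\frac{\log p}{\log X}\right).
    \]
Here $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\chi_d)$ with multiplicity.

If $n$ is not a square, GRH gives (see \cite[Theorem 5.15]{IK})
    \begin{equation}\label{eq:GRH}
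    \sum_{5\leq p\leq x}\leg np\log p\ll x^{\frac12}\log^2(2|n|x), \qquad x\geq1.
    \end{equation}
Consequently, for $\phi$ of level $\sigma$ and $0<|n|\leq2X$,
    \begin{equation}\label{eq:Pbound}
    P(n)\ll
        \begin{cases}
        (\log X)^3 & \text{if $n$ is not a square},\\
        X^{\frac\sigma2} & \text{if $n$ is a square}.
        \end{cases}
    \end{equation}

\begin{lem}\label{lem:explicit}
Let $d\neq1$ be a fundamental discriminant and $n=df^2$ with $f\in\Z$ and $0<|n|\leq X$. Then
    \[
    Z(d,\phi)=\hphi(0)-\frac{\phi(0)}2-\frac{2P(n)}{\log X}
    +O\left(\frac1{\sqrt{\log X}}+\frac{\log(X/|d|)}{\log X}\right).
    \]
\end{lem}

\begin{proof}
The explicit formula \cite[Theorem 5.12]{IK} reads
    \[
    Z(d,\phi)=\hphi(0)\frac{\log|d|}{\log X}
    -\frac2{\log X}\sum_{m\geq1}\frac{\Lambda(m)\chi_d(m)}{\sqrt m}\,
    \hphi\left(\frac{\log m}{\log X}\right)+O\left(\frac1{\log X}\right).
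    \]
The powers of $2$ and $3$, and the powers $p^k$ with $k\geq3$, contribute $O(1)$ to the sum.
Splitting at $p=\log X$, we see that $\sum_{p\mid n}p^{-\frac12}\log p\ll\sqrt{\log X}$.
Up to an error of this size, the terms $m=p$ give $P(n)$, and the terms $m=p^2$ give
    \[
    \sum_p\frac{\log p}p\,\hphi\left(\frac{2\log p}{\log X}\right)=\frac{\phi(0)}4\log X+O(1).
    \qedhere
    \]
\end{proof}

\begin{lem}\label{lem:quad}
Let $Y\leq X$, and let $\cD$ be the set of fundamental discriminants $d\neq1$ with $|d|\leq Y$, of a given sign and in a given residue class modulo $24$.
For $\phi$ of level $\sigma$, we have
    \[
    \sum_{d\in\cD}P(d)\ll X^{\frac{1+\sigma}2+\varepsilon}.
    \]
\end{lem}

\begin{proof}
Write $d=\pm em$ with $e\mid24$ and $m$ positive, square-free and prime to $6$.
For fixed $e$, the congruence conditions on $d$ are conditions on $m$ modulo $24$.
Let $5\leq p\leq X^\sigma$.
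Up to $O(1)$, the sum $\sum_{d\in\cD}\leg dp$ is then a bounded linear combination of sums
    \[
    \sum_{m\leq y}\mu(m)^2\psi(m)=\sum_{k\leq\sqrt y}\mu(k)\psi(k)^2\sum_{l\leq y/k^2}\psi(l),
    \qquad y\leq X,
    \]
where $\psi$ is a non-principal real character modulo $24p$.
The Lindel\"of bound, which follows from GRH, shows that the inner sum is $O(k^{-1}X^{\frac12+\varepsilon})$.
Hence $\sum_{d\in\cD}\leg dp\ll X^{\frac12+2\varepsilon}$, and we sum over $p$.
\end{proof}

\subsection{Density theorem for quadratic resolvents}

The following theorem is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:main}
For each sign and each test function $\phi$ of level $\frac12$,
    \[
    \sum_{K\in\cF^\pm(X)}Z(d_K,\phi)
    =\left(\hphi(0)-\frac{\phi(0)}2\right)\#\cF^\pm(X)+O\left(\frac X{\sqrt{\log X}}\right).
    \]
\end{thm}

Let $\cH(X)$ be a subset of $\cF^\pm(X)$ for each $X$.
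We say that $\cH$ is \textit{symplectic of level $\sigma$} if
    \[
    \sum_{K\in\cH(X)}Z(d_K,\phi)=\left(\hphi(0)-\frac{\phi(0)}2\right)\#\cH(X)+o(X)
    \]
for every test function $\phi$ of level $\sigma$.

\begin{lem}\label{lem:proportion}
If $\cH$ is symplectic of level $\sigma$, then
    \[
    \#\{K\in\cH(X)\mid L(\tfrac12,\chi_{d_K})\neq0\}
    \geq\left(\frac54-\frac1{2\sigma}\right)\#\cH(X)-o(X).
    \]
\end{lem}

\begin{proof}
Take a real even function $g\in C_c^\infty((-\frac\sigma2,\frac\sigma2))$ with $\int g=1$ and $\int g^2\leq\sigma^{-1}+\varepsilon$, and put $\phi=\widehat g^{\,2}$.
Then $\phi$ is a non-negative test function of level $\sigma$ with $\phi(0)=1$ and $\hphi(0)\leq\sigma^{-1}+\varepsilon$.
By GRH, every term of $Z(d,\phi)$ is non-negative.
The functional equation shows that $L(s,\chi_d)$ has even order at $s=\frac12$, so $Z(d,\phi)\geq2$ whenever $L(\frac12,\chi_d)=0$.
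Thus at most $\frac12(\sigma^{-1}+\varepsilon-\frac12)\#\cH(X)+o(X)$ fields in $\cH(X)$ have $L(\frac12,\chi_{d_K})=0$.
Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Non-vanishing theorem for quadratic resolvents}

Define sets of fundamental discriminants by
    \begin{align*}
    \cD^-(X)&=\{d \mid d\equiv5 \bmod 8,\ -X/4\leq d<-3\},\\
    \cD^+(X)&=\{d \mid d\equiv21 \bmod 24,\ 0<d\leq X/36\}.
    \end{align*}
The square-free integers in these two residue classes have densities $\pi^{-2}$ and $(4\pi^2)^{-1}$.
Hence $\#\cD^-(X)\sim X/(4\pi^2)$ and $\#\cD^+(X)\sim X/(144\pi^2)$.
By \eqref{eq:DH}, this means
    \begin{equation}\label{eq:size}
    \#\cD^\pm(X)\sim2\kappa^\pm\,\#\cF^\pm(X).
    \end{equation}

\begin{lem}\label{lem:ringclass}
For every $d\in\cD^\pm(X)$, there is a field $K\in\cF^\pm(X)$ with $d_K=d$.
\end{lem}

\begin{proof}
Let $F=\Q(\sqrt d)$. Put $c=2$ if $d<0$ and $c=6$ if $d>0$.
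The ring class group $\Pic(\Z+c\cO_F)$ contains the quotient of
    \[
    U=(\cO_F/c\cO_F)^\times/(\Z/c\Z)^\times
    \]
by the image of $\cO_F^\times/\{\pm1\}$.
The prime $2$ is inert in $F$.
If $d<0$, then $U\cong\Z/3\Z$ and $\cO_F^\times=\{\pm1\}$.
If $d>0$, then $3$ ramifies in $F$, so $U\cong(\Z/3\Z)^2$, while $\cO_F^\times/\{\pm1\}$ is cyclic.
In both cases the ring class group has a character $\psi$ of order $3$.

The non-trivial automorphism of $F$ acts on the ring class group by inversion.
The cyclic cubic extension of $F$ cut out by $\psi$ is therefore Galois over $\Q$ with group $S_3$.
Let $K$ be one of its cubic subfields.
Then $d_K=d$, and $\rho_K$ is induced from $\psi$.
The conductor-discriminant formula gives $D_K=d\,N(\mathfrak f_\psi)$, where the conductor $\mathfrak f_\psi$ divides $c\cO_F$.
Hence $D_K$ has the sign of $d$ and $|D_K|\leq c^2|d|\leq X$.
\end{proof}

\begin{thm}\label{thm:resolvent}
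For each sign,
    \[
    \#\{K\in\cF^\pm(X)\mid L(\tfrac12,\chi_{d_K})\neq0\}
    \geq\left(\frac14+\kappa^\pm-o(1)\right)\#\cF^\pm(X).
    \]
\end{thm}

\begin{proof}
For each $d\in\cD^\pm(X)$, choose one field as in Lemma \ref{lem:ringclass}.
Let $\cG(X)$ be the set of chosen fields and $\cH(X)$ its complement in $\cF^\pm(X)$.
The map $K\mapsto d_K$ is a bijection from $\cG(X)$ to $\cD^\pm(X)$.

A test function of level $1$ is of level $\sigma$ for some $\sigma<1$.
We apply Lemma \ref{lem:explicit} with $n=d$ and sum over $d\in\cD^\pm(X)$.
By Lemma \ref{lem:quad} and $\sum_{0<|d|\leq X}\log(X/|d|)\ll X$, the family $\cG$ is symplectic of level $1$.
Subtracting from Theorem \ref{thm:main}, we find that $\cH$ is symplectic of level $\frac12$.

Now Lemma \ref{lem:proportion} shows that the number in question is at least
    \[
    \frac34\,\#\cG(X)+\frac14\,\#\cH(X)-o(X)
    =\frac14\,\#\cF^\pm(X)+\frac12\,\#\cD^\pm(X)-o(X).
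    \]
The assertion follows from \eqref{eq:size}.
\end{proof}

\subsection{Non-vanishing theorem for sextic fields}

\begin{cor}\label{cor:sextic}
For each sign, at least $(\kappa^\pm-o(1))\#\cF^\pm(X)$ fields $K\in\cF^\pm(X)$ satisfy $\zeta_{\tK}(\frac12)\neq0$.
Among the Galois fields $M$ with group $S_3$ and $|D_M|\leq Y$, the proportion with $\zeta_M(\frac12)\neq0$ is bounded below by a positive constant for large $Y$.
\end{cor}

\begin{proof}
The subsets of $\cF^\pm(X)$ in Theorem \ref{thm:Ahl} and Theorem \ref{thm:resolvent} have proportions at least $\frac34-o(1)$ and $\frac14+\kappa^\pm-o(1)$.
Their intersection therefore has proportion at least $\kappa^\pm-o(1)$.
Since $\zeta(\frac12)\neq0$, the first assertion follows from \eqref{eq:factor}.

Non-isomorphic fields $K$ have distinct Galois closures, and $|D_{\tK}|=|d_K|D_K^2\leq|D_K|^3$.
Taking $X=Y^{\frac13}$, we obtain $\gg Y^{\frac13}$ fields $M$ with $|D_M|\leq Y$ and $\zeta_M(\frac12)\neq0$.
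The total number of Galois fields with group $S_3$ and $|D_M|\leq Y$ is asymptotic to a constant multiple of $Y^{\frac13}$, by Bhargava and Wood \cite{BW} and Belabas and Fouvry \cite{BF}.
\end{proof}


\section{Prehomogeneous zeta function}\label{sec:pv}

The results of this section do not depend on GRH.

\subsection{Definition and basic properties}

\subsubsection{Binary cubic forms}

Let $V$ be the space of forms $f(u,v)=f_0u^3+f_1u^2v+f_2uv^2+f_3v^3$, on which $\GL_2$ acts by $(g\cdot f)(u,v)=\det(g)^{-1}f((u,v)g)$.
A scalar matrix acts by the same scalar.
The Delone--Faddeev correspondence identifies the $\GL_2(\Z)$-orbits of non-zero discriminant in $V(\Z)$ with the cubic rings.
It preserves discriminants and identifies stabilizers with automorphism groups (see \cite[Theorem 2.1]{BTT}).
Thus a $\GL_2(\Z/N\Z)$-invariant function on $V(\Z/N\Z)$ defines a function on cubic rings.

For a square-free integer $q\geq1$, put $\Psi_q(R)=1$ if $q$ divides the index of $R$, and $\Psi_q(R)=0$ otherwise.
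By the maximality criterion of \cite{DH} (see \cite[Proposition 2.2]{BTT}), $\Psi_q=\prod_{\ell\mid q}\Psi_\ell$ is given by the characteristic function of an invariant subset of $V(\Z/q^2\Z)$.

We write an element of the dual space $V^*$ as $w(f)=\sum_{i=0}^3w_if_i$ and set
    \[
    \Delta(w)=(w_0w_3-w_1w_2)^2-4(w_0w_2-w_1^2)(w_1w_3-w_2^2).
    \]
The map $w\mapsto w_3u^3-3w_2u^2v+3w_1uv^2-w_0v^3$ induces an injection from the set of $\GL_2(\Z)$-orbits in $V^*(\Z)$ to the set of those in $V(\Z)$.
The image of $w$ has discriminant $-27\Delta(w)$.
In what follows, $\sum_w$ denotes a sum over the orbits in $V^*(\Z)$ with $\Delta(w)\neq0$.
By Lemma \ref{lem:count},
    \begin{equation}\label{eq:dualconv}
    \sum_w|\Delta(w)|^{-1-\varepsilon}<\infty, \qquad
    \sum_{w\,:\,\Delta(w)\text{ is a square}}|\Delta(w)|^{-\frac12-\varepsilon}<\infty.
    \end{equation}

\subsubsection{Zeta functions}

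For an invariant function $\Phi$ on $V(\Z/N\Z)$, we define
    \[
    \widehat\Phi(w)=N^{-4}\sum_{f\in V(\Z/N\Z)}\Phi(f)\,e^{2\pi iw(f)/N}
    \]
and, for $\mathrm{Re}(s)>1$,
    \[
    \xi^\pm(s,\Phi)=\sum_{\pm\Disc R>0}\frac{\Phi(R)}{\#\Aut R}\,|\Disc R|^{-s}, \qquad
    \xi_*^\pm(s,\widehat\Phi)=\sum_{w\,:\,\pm\Delta(w)>0}\frac{\widehat\Phi(w)}{\#\Stab w}\,|\Delta(w)|^{-s}.
    \]
The next theorem collects results of Shintani \cite{Shi}, Datskovsky and Wright \cite{DW}, and F.~Sato \cite{Sato}.
For this form of the statement, see \cite[\S 4 and \S 8]{TT} and \cite[\S 2]{BTT}.

\begin{thm}\label{thm:Shintani}
\begin{itemize}
\item[(1)] The function $(s-1)(s-\frac56)\xi^\pm(s,\Phi)$ is entire and has polynomial growth in vertical strips.

\item[(2)] We have
    \[
    \xi^\pm(1-s,\Phi)=N^{4s}\sum_{\nu\in\{+,-\}}G^\pm_\nu(s)\,\xi_*^\nu(s,\widehat\Phi).
    \]
The gamma factors $G^\pm_\nu(s)$ do not depend on $N$ or $\Phi$.
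In the half-plane $\mathrm{Re}(s)>\frac16$, they are holomorphic and have polynomial growth in vertical strips.

\item[(3)] Suppose that $\Phi=\prod_{\ell\mid N}\Phi_\ell$ is a product of invariant functions of prime power moduli. Then
    \begin{align*}
    \Res_{s=1}\xi^\pm(s,\Phi)&=a^\pm\prod_{\ell\mid N}\cA_\ell(\Phi_\ell)+b^\pm\prod_{\ell\mid N}\cB_\ell(\Phi_\ell),\\
    \Res_{s=\frac56}\xi^\pm(s,\Phi)&=c^\pm\prod_{\ell\mid N}\cC_\ell(\Phi_\ell),
    \end{align*}
with absolute constants $a^\pm,b^\pm,c^\pm$ and linear functionals $\cA_\ell,\cB_\ell,\cC_\ell$.
Let $p\geq5$ and $t=p^{-\frac13}$.
Up to a factor which is common to each row, the values on the characteristic functions of the three factorization types of separable forms in $V(\F_p)$ are as follows.
    \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|ccc}
     & (111) & (21) & (3)\\ \hline
    \cA_p & \frac16 & \frac12 & \frac13\\
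    \cB_p & \frac12 & \frac12 & 0\\
    \cC_p & \frac16(1+t)^3 & \frac12(1+t)(1+t^2) & \frac13(1+t^3)
    \end{array}
    \]
\end{itemize}
\end{thm}

\subsection{Residues of the twisted zeta function}

For a prime $p\geq5$, let $\eta_p(f)=\leg{\Disc f}p$.
This is an invariant function on $V(\F_p)$.
It takes the values $1$, $-1$, $1$ on the types $(111)$, $(21)$, $(3)$ and vanishes elsewhere.

\begin{lem}\label{lem:entire}
If $q$ is square-free and prime to $p$, then $\xi^\pm(s,\eta_p\Psi_q)$ is entire.
\end{lem}

\begin{proof}
The table gives $\cA_p(\eta_p)=\cB_p(\eta_p)=0$.
We also have $\cC_p(\eta_p)=0$, because
    \[
    \tfrac16(1+t)^3+\tfrac13(1+t^3)=\tfrac12(1+t+t^2+t^3)=\tfrac12(1+t)(1+t^2).
    \]
Hence both residues vanish.
\end{proof}

\subsection{The local factor $\widehat\eta_p$}

\begin{lem}\label{lem:Fourier}
For $p\geq5$ and $w\in V^*(\F_p)$, we have $\widehat\eta_p(w)=p^{-2}\leg{\Delta(w)}p$.
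\end{lem}

\begin{proof}
Non-zero binary forms up to scalars correspond to effective divisors on $\bP^1$ over $\F_p$.
We write $f_D$ for a form with divisor $D$, and $\mu$ for the M\"obius function on effective divisors.
If $\deg D=3$, then $\eta_p(f_D)=-\mu(D)$.
Since
    \[
    \sum_D\mu(D)T^{\deg D}=(1-T)(1-pT),
    \]
the sum of $\mu(D)$ over the divisors of degree $3$ is zero.
This settles the case $w=0$.
For $w\neq0$, summing over the scalar multiples of each $f_D$ gives
    \[
    \widehat\eta_p(w)=-p^{-3}S(w), \qquad
    S(w)\coloneqq\sum_{\deg D=3,\ w(f_D)=0}\mu(D).
    \]
We must show that $S(w)=-p\leg{\Delta(w)}p$.
Consider the matrix $\begin{psmallmatrix}w_0&w_1&w_2\\ w_1&w_2&w_3\end{psmallmatrix}$.

It has rank one exactly when $w$ is a multiple of the evaluation at a point $x\in\bP^1(\F_p)$.
In this case $\Delta(w)=0$, and $-S(w)$ is the sum of $\mu$ over the divisors of degree $2$ prime to $x$.
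This is the coefficient of $T^2$ in $1-pT$, which is zero.

Suppose that the rank is two.
The quadratic form
    \[
    h=(w_1w_3-w_2^2)u^2+(w_1w_2-w_0w_3)uv+(w_0w_2-w_1^2)v^2
    \]
is non-zero, has discriminant $\Delta(w)$ and satisfies $w(uh)=w(vh)=0$.
Let $D_0$ be its divisor and $A$ the ring of functions on the subscheme $D_0$.
According as $\leg{\Delta(w)}p=1$, $-1$ or $0$, the ring $A$ is $\F_p\times\F_p$, $\F_{p^2}$ or $\F_p[z]/(z^2)$.
The group $C=A^\times/\F_p^\times$ has order $p-1$, $p+1$ or $p$, respectively.

Choose a linear form $l$ which does not vanish on $D_0$.
For a form $f$ of degree $k$, let $r(f)\in A$ be the restriction of $f/l^k$.
The map $r$ is surjective in each degree $k\geq1$, and its kernel in degree $3$ is spanned by $uh$ and $vh$.
Hence $w$ factors through a non-zero linear form on $A$.
The kernel of this linear form is not an ideal, since $w$ is not a multiple of an evaluation.
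It is therefore spanned by a unit $\alpha$.
Thus $S(w)=S_1+S_2$, where $S_1$ is the sum over the divisors $D_0+x$ with $x\in\bP^1(\F_p)$, and $S_2$ is the sum over the divisors $D$ of degree $3$ prime to $D_0$ such that $r(f_D)=\alpha$ in $C$.

In the three cases, $S_1$ equals $-(p-1)$, $p+1$ and $0$.
To compute $S_2$, we use the characters $\omega$ of $C$.
The function $D\mapsto\omega(r(f_D))$ is multiplicative on divisors prime to $D_0$.
If $\omega$ is non-trivial, the surjectivity of $r$ shows that its generating series is $1$.
The inverse series $\sum_D\mu(D)\omega(r(f_D))T^{\deg D}$ is then also $1$.
So only the trivial character contributes, and $\#C\cdot S_2$ is the coefficient of $T^3$ in
    \[
    \frac{1-pT}{1-T}, \qquad \frac{1-pT}{1+T}, \qquad 1-pT,
    \]
respectively.
This gives $S_2=-1$, $-1$ and $0$.
Hence $S(w)=-p$, $p$ and $0$, as required.
\end{proof}

We now fix a sign $\pm$.
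For $W\in C_c^\infty(\R_{>0})$ and $\nu\in\{+,-\}$, put $\widetilde W(s)=\int_0^\infty W(x)x^{s-1}\d x$ and
    \begin{equation}\label{eq:H}
    H_\nu(y)=\frac1{2\pi i}\int_{\mathrm{Re}(s)=\beta}G^\pm_\nu(s)\,\widetilde W(1-s)\,y^{-s}\d s.
    \end{equation}
The integral does not depend on $\beta>\frac16$.

\begin{cor}\label{cor:summation}
For a prime $p\geq5$ and a square-free integer $q\geq1$,
    \begin{multline*}
    \sum_R\frac{\Psi_q(R)}{\#\Aut R}\leg{\Disc R}pW\left(\frac{\pm\Disc R}X\right)\\
    =\frac X{p^2}\sum_w\frac{\widehat\Psi_q(w)}{\#\Stab w}\leg{q^2\Delta(w)}p
    H_{\sgn\Delta(w)}\left(\frac{X|\Delta(w)|}{p^4q^8}\right),
    \end{multline*}
where $W$ is extended by zero to $\R$.
\end{cor}

\begin{proof}
If $p\mid q$, both sides are zero.
Otherwise let $\Phi=\eta_p\Psi_q$ and $N=pq^2$.
The functions $\widehat\eta_p$ and $\widehat\Psi_q$ are invariant under multiplication of $w$ by units, so the Chinese remainder theorem gives $\widehat\Phi=\widehat\eta_p\widehat\Psi_q$.
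The left hand side equals
    \[
    \frac1{2\pi i}\int_{\mathrm{Re}(s)=2}\xi^\pm(s,\Phi)\,\widetilde W(s)\,X^s\d s.
    \]
By Lemma \ref{lem:entire}, we may move the contour to $\mathrm{Re}(s)=-1$.
We replace $s$ by $1-s$, apply Theorem \ref{thm:Shintani} (2) and integrate term by term.
Lemma \ref{lem:Fourier} then gives the formula.
\end{proof}


\section{Proof of the density theorem}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $\sigma$ with $\frac38\leq\sigma<\frac12$ such that $\phi$ is of level $\sigma$.
We apply Lemma \ref{lem:explicit} with $d=d_K$ and $n=D_K$.
In view of \eqref{eq:cond}, it suffices to prove
    \begin{equation}\label{eq:goal}
    \sum_{K\in\cF^\pm(X)}P(D_K)\ll X^{1-\delta}
    \end{equation}
for some $\delta>0$.

Let $Q$ be a parameter with $2\leq Q\leq X^{\frac16}$.
Take a smooth function $W\colon\R\to[0,1]$ which equals $1$ on $[Q^{-1},1]$, is supported in $[(2Q)^{-1},1+Q^{-1}]$ and satisfies $x^jW^{(j)}(x)\ll_jQ^j$.
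Integration by parts gives $\widetilde W(s)\ll_jQ^{j+1}(1+|s|)^{-j}$ for $|\mathrm{Re}(s)|\leq1$.
By \eqref{eq:H}, there is an absolute constant $B>0$ such that
    \begin{equation}\label{eq:Hbound}
    |H_\nu(y)|+|yH_\nu'(y)|\ll Q^By^{-\beta}, \qquad y>0,\quad \tfrac12\leq\beta\leq\tfrac54.
    \end{equation}

First we pass from fields to maximal rings. Set
    \[
    T=\sum_{R\text{ maximal}}\frac{P(\Disc R)}{\#\Aut R}\,W\left(\frac{\pm\Disc R}X\right).
    \]
There are three kinds of maximal cubic rings.
The ring of integers of a non-Galois cubic field has trivial automorphism group.
The ring $\Z\times\cO_{\Q(\sqrt d)}$ has discriminant $d$ and two automorphisms.
All the others have square discriminant.

By \eqref{eq:Pbound} and Lemma \ref{lem:count} (2), the rings of square discriminant contribute $O(X^{\frac34+\varepsilon})$.
For the first two kinds, we replace $W$ by the characteristic function of $(0,1]$.
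By \eqref{eq:DH}, this affects $O(X/Q)$ rings, and each of them has $P(\Disc R)\ll X^\varepsilon$.
After this replacement, the second kind contributes $O(X^{\frac34+\varepsilon})$ by Lemma \ref{lem:quad}.
Therefore
    \begin{equation}\label{eq:step1}
    \sum_{K\in\cF^\pm(X)}P(D_K)=T+O(X^{1+\varepsilon}Q^{-1}).
    \end{equation}

Next we sieve.
The characteristic function of the maximal rings is $\sum_q\mu(q)\Psi_q$, so
    \[
    T=\sum_{q\geq1}\mu(q)T_q, \qquad
    T_q\coloneqq\sum_R\frac{\Psi_q(R)\,P(\Disc R)}{\#\Aut R}\,W\left(\frac{\pm\Disc R}X\right).
    \]
A ring which occurs in $T_q$ for some $q>Q$ has index greater than $Q$, and it occurs for $O(X^\varepsilon)$ values of $q$.
We separate square and non-square discriminants and use \eqref{eq:Pbound} and Lemma \ref{lem:count}.
This gives
    \begin{equation}\label{eq:step2}
    \sum_{q>Q}|\mu(q)T_q|\ll X^{\frac34+\varepsilon}+X^{1+\varepsilon}Q^{-1}\ll X^{1+\varepsilon}Q^{-1}.
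    \end{equation}

Finally, let $q\leq Q$ be square-free.
We insert the definition of $P$ and apply Corollary \ref{cor:summation} for each $p$.
Since $|\widehat\Psi_q|\leq1$, we obtain
    \begin{equation}\label{eq:dual}
    |T_q|\leq X\sum_w|I(w)|, \qquad
    I(w)\coloneqq\sum_{p\geq5}\leg{q^2\Delta(w)}p\,g_w(p)\log p,
    \end{equation}
where
    \[
    g_w(x)=x^{-\frac52}\,\hphi\left(\frac{\log x}{\log X}\right)
    H_{\sgn\Delta(w)}\left(\frac{X|\Delta(w)|}{x^4q^8}\right).
    \]
The function $g_w$ vanishes for $x\geq X^\sigma$.
By \eqref{eq:Hbound}, for $\frac12\leq\beta\leq\frac54$ and $x\geq1$,
    \begin{equation}\label{eq:gbound}
    |g_w(x)|+|xg_w'(x)|\ll Q^{B+10}\,x^{4\beta-\frac52}\,(X|\Delta(w)|)^{-\beta}.
    \end{equation}

Suppose that $\Delta(w)$ is not a square.
We use partial summation, \eqref{eq:GRH} with $n=q^2\Delta(w)$, and \eqref{eq:gbound} with $\beta=1+\varepsilon$.
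Then
    \begin{align*}
    I(w)&\ll\log^2(X|\Delta(w)|)\int_1^{X^\sigma}x^{\frac12}|g_w'(x)|\d x\\
    &\ll Q^{B+10}\,X^{\sigma(2+4\varepsilon)}\,\frac{\log^2(X|\Delta(w)|)}{(X|\Delta(w)|)^{1+\varepsilon}}.
    \end{align*}
By the first part of \eqref{eq:dualconv}, these orbits contribute $O(Q^{B+10}X^{2\sigma+2\varepsilon})$ to the bound for $|T_q|$ in \eqref{eq:dual}.

Suppose that $\Delta(w)$ is a square.
We take absolute values and use \eqref{eq:gbound} with $\beta=\frac12+\varepsilon$.
Then
    \[
    I(w)\ll Q^{B+10}\,X^{\sigma(\frac12+4\varepsilon)}\,(X|\Delta(w)|)^{-\frac12-\varepsilon}.
    \]
By the second part of \eqref{eq:dualconv}, these orbits contribute $O(Q^{B+10}X^{\frac34+\varepsilon})$.
Since $2\sigma\geq\frac34$, we conclude that
    \begin{equation}\label{eq:step3}
    \sum_{q\leq Q}|\mu(q)T_q|\ll Q^{B+11}X^{2\sigma+2\varepsilon}.
    \end{equation}

Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, we get
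    \[
    \sum_{K\in\cF^\pm(X)}P(D_K)\ll X^{2\varepsilon}\left(XQ^{-1}+Q^{B+11}X^{2\sigma}\right).
    \]
The choice $Q=X^{(1-2\sigma)/(B+12)}$ is admissible for large $X$.
It gives \eqref{eq:goal} for every $\delta<(1-2\sigma)/(B+12)$.
This proves Theorem \ref{thm:main}. \qed

\begin{rem}
Corollary \ref{cor:summation} exchanges the lengths $X$ and $p^4/X$ when $q=1$, and it preserves the shape of the sum.
The two lengths agree at $p=X^{\frac12}$.
Thus the level $\frac12$ in Theorem \ref{thm:main} is the limit of this argument, which is why Lemma \ref{lem:ringclass} is needed to pass the proportion $\frac14$.
\end{rem}


\end{document}
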